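\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}

\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tm}{\tilde m}
\newcommand{\ve}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Chiral factorization and Pauli blocking in resonant
neutrinoless double electron capture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The potential that mixes two atoms in resonant neutrinoless double electron
capture ($0\nu$ECEC) is factorized into an atomic and a nuclear part with an
explicit error bound. The derivation requires no closure approximation, no
nuclear model and no expansion in $\alpha Z$. Inside the nucleus, the
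left-handed components of all $s_{1/2}$ and $p_{1/2}$ orbitals are
proportional to one function, up to terms of order $mR$, where $m$ is the
electron mass and $R$ the nuclear radius. The Pauli principle therefore blocks
transitions to spin-one nuclear states even when the electrons come from
different shells. The surviving amplitudes for $J^\pi=1^\pm$ are derived,
together with those for $0^\pm$ and $2^\pm$. The spin-one half-lives in the
standard list of resonant transitions increase by factors between
$7\times10^{3}$ and $4\times10^{9}$, while the rates of mixed
$s_{1/2}p_{1/2}$ capture to $0^+$ states increase about fourfold. For the
near-degenerate transition in $^{190}$Pt, the shortest normalized half-life
lies three orders of magnitude above the current estimate. Among the captures
of $j=1/2$ electrons to spin-one states, only $s_{1/2}p_{1/2}$ capture by an
interaction involving both electron chiralities escapes the blocking.
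\end{abstract}

\end{frontmatter}

\section{Introduction}

It is still unknown whether the neutrino is its own antiparticle. If it is,
total lepton number can change by two units, and the neutrinoless double-beta
decay proposed by Furry \cite{Furry} becomes possible. So does the capture of
two bound electrons without neutrino emission ($0\nu$ECEC),
\begin{equation}
(A,Z)+e_b^-+e_b^-\to(A,Z-2)^{**},
\end{equation}
where the asterisks stand for an excitation of the electron shell and possibly
of the nucleus.

This reaction goes back to Winter \cite{Winter}. Bernab\'eu, De R\'ujula and
Jarlskog \cite{BDJ}, and later Sujkowski and Wycech \cite{SW}, studied its
enhancement when the two atoms have nearly equal masses. For a final atom with
holes $\alpha,\beta$ and width $\Gamma_{\alpha\beta}$, the decay width of the
parent is
\begin{equation}
\Gamma_1=\frac{V_{\alpha\beta}^2\,\Gamma_{\alpha\beta}}
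{\Delta^2+\Gamma_{\alpha\beta}^2/4}
\le\frac{4V_{\alpha\beta}^2}{\Gamma_{\alpha\beta}} .
\label{BW}
\end{equation}
Here $\Delta$ is the mass of the parent atom minus that of the excited
daughter, and $V_{\alpha\beta}$ is the lepton number violating potential. The
right-hand side is the unitary limit.

Krivoruchenko, \v Simkovic, Frekers and Faessler \cite{KSFF} evaluated
$V_{\alpha\beta}$ with relativistic electron wave functions and surveyed the
nuclear chart. They found that $s_{1/2}$ and $p_{1/2}$ electrons can populate
final states with $J^\pi=0^\pm$ and $1^\pm$, and that strong suppression sets
in at $J=2$. Their list contains 21 nuclear transitions, with normalized
half-lives reaching down to a few times $10^{22}$~y. Seven of these
transitions, including some of the fastest, lead to spin-one levels.

Since then the $Q$-values have been measured in Penning traps
\cite{EliseevGd,EliseevDy,Eibach}, matrix elements for $0^+$ final states have
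been calculated \cite{Fang,Kotila}, and shake processes in the electron shell
have been considered \cite{Shake}. The field is reviewed in Ref.~\cite{RMP},
and the remaining spread of the predictions is discussed in Ref.~\cite{Graf}.
Levels with nonzero spin are prominent among the surviving candidates. For the
1326.9~keV level of $^{190}$Os, which has $J=1$ or $2$, the review gives
\begin{equation}
T_{1/2}(^{190}\mathrm{Pt})=3.3\times10^{26}\ \mbox{to}\ 1.6\times10^{30}\
\mathrm{y}
\label{PtOld}
\end{equation}
at an effective Majorana mass $|m_{\beta\beta}|=0.1$~eV (see also
Ref.~\cite{Danevich}). Searches have been made for this transition
\cite{Danevich} and for the near-resonant transitions of $^{156}$Dy
\cite{Finch}.

The size of the spin-one amplitudes has, however, not been settled. In
Ref.~\cite{KSFF} they are expressed through antisymmetric combinations of
radial functions, which vanish for two electrons of the same subshell. For
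different subshells they are estimated from above, and the tabulated half-lives
correspond to no cancellation at all. Vergados \cite{Vergados}, working with
non-relativistic electrons, concluded instead that final states other than
$0^+$ require right-handed currents at leading order. That argument does not
cover the small components of the Dirac spinors, which are responsible for
$p_{1/2}$ capture in heavy atoms.

In this paper we determine these amplitudes. We show that, for light Majorana
neutrino exchange, the potential for the capture of two $j=1/2$ electrons to a
spin-one state contains the factor
\begin{equation}
\frac{\lambda_{\alpha\beta}R}{3},\qquad
\lambda_{\alpha\beta}=(\ve_\alpha-s_\alpha m)-(\ve_\beta-s_\beta m).
\label{lambda}
\end{equation}
Here $\ve_\alpha$ is the electron energy including the rest mass,
$s_\alpha=+1$ for $s_{1/2}$ orbitals and $s_\alpha=-1$ for $p_{1/2}$ orbitals.
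The factor is about $10^{-2}$ for a mixed pair and below $10^{-3}$ otherwise.
A bound of this order holds for any nuclear charge and any nuclear dynamics.
Strong suppression thus begins at $J=1$. The same argument yields a
factorization of the $J=0$ amplitudes with a controlled error.

Several ingredients are known. That the shape of an electron wave function in
the nucleus depends weakly on its energy is standard in the theory of beta
decay \cite{BB}. The relation between $s_{1/2}$ and $p_{1/2}$ spinors under
$\gamma_5$ is used in atomic parity violation \cite{Khr} and is noted in
Ref.~\cite{KSFF}. Amplitudes proportional to the difference of the electron
energies, and mass-mechanism transitions to $2^+$ states, are familiar from
double-beta decay \cite{DKT,Tomoda}. To our knowledge, the blocking of
electrons from different subshells, the bounds, and the resulting spin-one
potentials have not been given before.

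The paper is organized as follows. Section~2 establishes the factorization and
the selection rules. Section~3 gives the potentials for $J\le2$ and revises the
half-lives. Consequences for experiments are discussed in Sect.~4. The
estimates for the electron wave functions are proved in Appendix~A, and the
transition operators are derived in Appendix~B.

\section{Factorization of the lepton number violating potential}

We consider a $0^+$ parent nucleus and work to second order in the weak
interaction. The electron orbitals are solutions of the Dirac equation in a
real, local, central potential $U(r)$, finite at the origin. This potential
includes the finite nuclear size and the screening, and its form is otherwise
arbitrary. Electromagnetic coupling of the electrons to the nucleus beyond $U$
is neglected. The nuclear currents are confined to $r\le R$.

\subsection{Chiral components of a bound electron}

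Let $\varphi$ and $\chi$ be the upper and lower components of the bi-spinor.
Its left- and right-handed components are $\xi=(\varphi-\chi)/\sqrt2$ and
$\eta=(\varphi+\chi)/\sqrt2$. For an orbital $\alpha=(njl)$ we set $k=j+1/2$,
$s=\pm1$ for $l=j\mp1/2$, and $\tm=sm$. With the phases of Appendix~A,
\begin{equation}
\xi_{\alpha\mu}=c_\alpha\,\phi^-_\mu[y_\alpha],\qquad
\eta_{\alpha\mu}=s_\alpha c_\alpha\,\phi^+_\mu[y_\alpha],
\label{xieta}
\end{equation}
where
\begin{equation}
\phi^\pm_\mu[y]=\frac{r^{k-1}}{\sqrt2}
\left(u\pm iv\,\bs\cdot\hat{\mathbf r}\right)\Omega_{j\mu}(\hat{\mathbf r}) .
\end{equation}
The spherical spinor $\Omega_{j\mu}$ has orbital momentum $j-1/2$ for both
signs of $s$. The real function $y=(u,v)$ solves
\begin{equation}
u'=-(\ve-U+\tm)\,v,\qquad
v'+\frac{2k}{r}\,v=(\ve-U-\tm)\,u,\qquad y(0)=(1,0).
\label{radial}
\end{equation}
The constant $c_\alpha$ is fixed by the normalization of the orbital. For
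$s_{1/2}$ it is the upper radial component at the origin, and for $p_{1/2}$ it
is the lower one, up to a sign.

At fixed $j$, the principal quantum number and the parity enter
Eq.~(\ref{radial}) only through $\ve$ and $\tm$. Both are small compared with
$1/R\approx30$~MeV. In Appendix~A we prove that, for any $U$,
\begin{equation}
|y_\alpha(r)|\le e^{mr},\qquad
|y_\alpha(r)-y_\beta(r)|\le d_{\alpha\beta}\,r\,e^{mr},
\label{shape}
\end{equation}
where
\begin{equation}
d_{\alpha\beta}=|\ve_\alpha-\ve_\beta|+|\tm_\alpha-\tm_\beta| .
\end{equation}
These inequalities also apply to the reference solution $y_0$, defined by
$\ve_0=m$ and $\tm_0=0$. The Coulomb potential inside a heavy nucleus is about
$1/(2R)$ or more in magnitude and strongly affects $y$, but it does not appear
in Eq.~(\ref{shape}).

\subsection{Capture of two left-handed electrons}

For light Majorana neutrino exchange, the second-order amplitude of
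Ref.~\cite{KSFF} can be written, up to a phase, as
\begin{equation}
V(\alpha\mu,\beta\mu')=\cB(\ve_\beta;\xi_{\alpha\mu},\xi_{\beta\mu'})
-\cB(\ve_\alpha;\xi_{\beta\mu'},\xi_{\alpha\mu}),
\label{V}
\end{equation}
with
\begin{align}
\cB(\ve;\xi,\xi')={}&2G_\beta^2|m_{\beta\beta}|\int d\mathbf r\,d\mathbf r'
\int\frac{d\mathbf q}{(2\pi)^3\,2q}\,
e^{i\mathbf q\cdot(\mathbf r-\mathbf r')}\nonumber\\
&\times\sum_N
\frac{\big[\langle f|\cJ(\mathbf r)|N\rangle\,\xi(\mathbf r)\big]^T\cC\,
\big[\langle N|\cJ(\mathbf r')|i\rangle\,\xi'(\mathbf r')\big]}
{q+E_N-E_i-\ve}.
\label{B}
\end{align}
Here $G_\beta=G_F\cos\theta_C$ and $\cC=i\sigma_2$. The matrix
$\cJ=J^0+\bs\cdot\mathbf J$ contains the nuclear current, and $N$ runs over
the states of the intermediate nucleus. Since single capture is energetically
forbidden, the denominators do not vanish. In this section we use only that
$\cB$ is bilinear, rotationally covariant and differentiable in $\ve$. Recoil
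terms, two-body currents and short-range contributions preserve these
properties.

A final nucleus with spin $J$ and projection $M$ selects the electron pair with
the same quantum numbers. We therefore define
\begin{equation}
\cB_J(\ve;y,y')=\sum_{\mu\mu'}C^{JM}_{j\mu\,j'\mu'}\,
\cB(\ve;\phi^-_\mu[y],\phi^-_{\mu'}[y']),
\end{equation}
and denote by $V^J_{\alpha\beta}$ the same projection of Eq.~(\ref{V}). With
$\|y\|=\max_{r\le R}|y(r)|$, let $N_J$ and $N_J'$ be the smallest constants
such that
\begin{equation}
|\cB_J|\le N_J\|y\|\,\|y'\|,\qquad
|\partial_\ve\cB_J|\le N'_J\|y\|\,\|y'\|
\end{equation}
over the range of orbital energies up to $m$. These constants depend on the
nuclear states and on $j,j'$, but not on the shells. The first measures the
size of the amplitude in the absence of any cancellation on the electron side.
The ratio $N_J'/N_J$ is expected to be of the order of the inverse neutrino
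momentum, which is smaller than $R$.

Now let $j_\alpha=j_\beta=j$. Since $2j$ is odd,
$C^{JM}_{j\mu\,j\mu'}=-(-1)^JC^{JM}_{j\mu'\,j\mu}$. Equations (\ref{xieta}) and
(\ref{V}) then give
\begin{equation}
V^J_{\alpha\beta}=c_\alpha c_\beta\left[\cB_J(\ve_\beta;y_\alpha,y_\beta)
+(-1)^J\cB_J(\ve_\alpha;y_\beta,y_\alpha)\right].
\label{VJ}
\end{equation}

For odd $J$ we put $\delta y=y_\alpha-y_\beta$. By bilinearity, the bracket
equals
\begin{equation}
\cB_J(\ve_\beta;\delta y,y_\beta)-\cB_J(\ve_\beta;y_\beta,\delta y)
+\int_{\ve_\alpha}^{\ve_\beta}d\ve\,\partial_\ve\cB_J(\ve;y_\beta,y_\alpha).
\end{equation}
Applying Eq.~(\ref{shape}) to each term, we obtain
\begin{equation}
|V^J_{\alpha\beta}|\le|c_\alpha c_\beta|\,e^{2mR}
\left(2N_J\,d_{\alpha\beta}R+N_J'\,|\ve_\alpha-\ve_\beta|\right),
\qquad J\ \mbox{odd}.
\label{odd}
\end{equation}

For even $J$ we replace $y_\alpha$, $y_\beta$ and the energies in
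Eq.~(\ref{VJ}), one at a time, by $y_0$ and $m$. This gives
\begin{equation}
V^J_{\alpha\beta}=c_\alpha c_\beta
\left[2\cB_J(m;y_0,y_0)+\rho_{\alpha\beta}\right],\qquad J\ \mbox{even},
\label{even}
\end{equation}
with
\begin{equation}
|\rho_{\alpha\beta}|\le e^{2mR}\left[2N_J(d_{\alpha0}+d_{\beta0})R
+N_J'\left(|\ve_\alpha-m|+|\ve_\beta-m|\right)\right].
\label{rho}
\end{equation}

Equations (\ref{odd})--(\ref{rho}) are the main result. They state that two
electrons of equal $j$ behave in the weak vertex as if they occupied one
subshell, whatever their principal quantum numbers and parities. In $^{156}$Dy,
for example, $d_{\alpha\beta}R=1.4\times10^{-3}$ for the KL$_1$ pair and
$3.5\times10^{-2}$ for the KL$_2$ pair.

For $J=0$, a single nuclear number governs all $s_{1/2}$ and $p_{1/2}$
channels, for either parity of the final state. The relative error is of order
$mR$, unless that number is accidentally small. For $j_\alpha\ne j_\beta$ the
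same replacement gives one nuclear number for each set
$(j_\alpha,j_\beta,J^\pi)$, with an error of the same form and without
blocking.

The factors $r^{k-1}$ make an amplitude of order
$(pR)^{k_\alpha+k_\beta-2}$, where $p$ is an electron momentum at the atomic
scale. For $J\ge2$ the lowest order, $(pR)^{J-1}$, is reached by the unequal
pair $(1/2,\,J-1/2)$. For $J=1$ the only pair of order zero is $(1/2,1/2)$,
and it is blocked. Transitions to $J=1$ and $J=2$ consequently start at the
same order.

\subsection{Mechanisms with right-handed electrons}

A general amplitude is a sum of three parts, in which the captured electrons
are both left-handed (LL), both right-handed (RR), or of opposite chirality
(LR). Each part is an antisymmetrized bilinear form. The LR part, for instance,
is $\cB^{LR}(\xi_\alpha,\eta_\beta)-\cB^{LR}(\xi_\beta,\eta_\alpha)$, with a
smooth dependence on the two energies. We insert Eq.~(\ref{xieta}) and repeat
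the steps that led to Eq.~(\ref{even}). For $j_\alpha=j_\beta$ the leading term
is
\begin{equation}
V^J_{\alpha\beta}=c_\alpha c_\beta\left\{\big[1+(-1)^J\big]
\big(b^{LL}_J+s_\alpha s_\beta\,b^{RR}_J\big)
+\big[s_\beta+(-1)^Js_\alpha\big]\,b_J^{LR}\right\},
\label{general}
\end{equation}
where the $b_J$ are the values of the three forms at the reference solution.
The resulting selection rules are collected in Table~\ref{tab:rules}.

Capture of two $s_{1/2}$ electrons to a spin-one state is blocked for every
mechanism. This applies also to the spin-one amplitudes for two $s$ electrons
considered in Ref.~\cite{Vergados}.

\begin{table}[t]
\centering
\caption{Chiral structures that contribute at zeroth order in $mR$ to the
capture of two $j=1/2$ electrons. The rules hold for both parities of the final
nucleus and for all principal quantum numbers.}
\label{tab:rules}
\vspace{2mm}
\begin{tabular}{|c|c|c|}
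\hline\hline
Holes & $J=0$ & $J=1$\\
\hline
$s_{1/2}s_{1/2}$, $p_{1/2}p_{1/2}$ & LL, RR, LR & none\\
$s_{1/2}p_{1/2}$ & LL, RR & LR\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Excitations of the spectator electrons}

The amplitudes (\ref{V}) are the coefficients of a two-electron annihilation
operator $\hat V$. The bounds therefore restrict the operator itself, and they
do not depend on the atomic state that is finally populated. For filled
subshells, the vector $|z\rangle=\hat V|i\rangle$ has
\begin{equation}
\langle z|z\rangle=\sum_{\alpha\le\beta}V^2_{\alpha\beta},\qquad
V^2_{\alpha\beta}=\frac{1}{1+\delta_{\alpha\beta}}
\sum_{M\mu\mu'}|V(\alpha\mu,\beta\mu')|^2 .
\label{strength}
\end{equation}
This also defines the quantity $V_{\alpha\beta}^2$ in Eq.~(\ref{BW}).

Let $H_f=H'-i\hat\Gamma/2$ be the effective Hamiltonian of the final atom, with
arbitrary configuration mixing and with $\hat\Gamma\ge\Gamma_0>0$. For a parent
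atom of mass $M_i$, put $|w\rangle=(M_i-H_f)^{-1}|z\rangle$. Then
\begin{equation}
\Gamma_1=2\,\mathrm{Im}\,\langle w|z\rangle=\langle w|\hat\Gamma|w\rangle .
\end{equation}
The first form gives $\Gamma_1\le2\|w\|\,\|z\|$ and the second gives
$\Gamma_1\ge\Gamma_0\|w\|^2$. Eliminating $\|w\|$, we find
\begin{equation}
\Gamma_1\le\frac{4}{\Gamma_0}\sum_{\alpha\le\beta}V^2_{\alpha\beta}.
\end{equation}
Shake-up and shake-off \cite{Shake} can move strength toward the resonance, but
they cannot restore the strength removed by Eq.~(\ref{odd}).

\section{Half-lives of transitions to states with $J\le2$}

\subsection{Lepton number violating potentials}

To obtain explicit operators we now adopt the impulse and closure
approximations, as in Ref.~\cite{KSFF}. We introduce $\bx_n=\mathbf r_n/R$ and
\begin{equation}
S=\bs_n\cdot\bs_m-\frac{g_V^2}{g_A^2},\qquad
\bT=i\,\bs_n\times\bs_m-\frac{g_V}{g_A}\,(\bs_n-\bs_m).
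\label{ST}
\end{equation}
For a two-nucleon operator $O$ we write
\begin{equation}
\langle O\rangle=\langle J^\pi,M=0|\sum_{n\ne m}\tau_n^-\tau_m^-\,
h(r_{nm})\,O\,|0^+\rangle ,
\end{equation}
where $h(r)\approx R/r$ is the neutrino potential. The calculation of
Appendix~B gives
\begin{equation}
V_{\alpha\beta}^2=\frac{g^2c_\alpha^2c_\beta^2}{1+\delta_{\alpha\beta}}\,W,
\qquad g=\frac{G_\beta^2\,g_A^2\,|m_{\beta\beta}|}{16\pi^2R},
\label{V2}
\end{equation}
with
\begin{equation}
W=\left\{
\begin{array}{lll}
2\,|M(0^\pi)|^2, & (j_\alpha,j_\beta)=(1/2,1/2), & J=0,\\[1mm]
6\,(\lambda_{\alpha\beta}R/3)^2\,|M(1^\pi)|^2, &
(j_\alpha,j_\beta)=(1/2,1/2), & J=1,\\[1mm]
12\,R^2\,|M'(1^\pi)|^2, & (j_\alpha,j_\beta)=(1/2,3/2), & J=1,\\[1mm]
30\,R^2\,|M'(2^\pi)|^2, & (j_\alpha,j_\beta)=(1/2,3/2), & J=2.
\end{array}\right.
\label{W}
\end{equation}
All the nuclear matrix elements are dimensionless. At zeroth order in
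$\alpha Z$,
\begin{equation}
M(0^+)=\langle S\rangle,\qquad M(1^-)=iX+Y,\qquad M'(1^-)=X+\frac i2\,Y,
\label{XY}
\end{equation}
where
\begin{equation}
X=\frac12\big\langle S\,(\bx_n+\bx_m)_z\big\rangle,\qquad
Y=\frac12\big\langle[\bT\times(\bx_n-\bx_m)]_z\big\rangle .
\end{equation}
Two nuclear numbers thus determine all the leading channels of a $1^-$ level.
The matrix elements for $0^-$, $1^+$ and $2^+$ begin at first order in
$\alpha Z$. They are given in Appendix~B, which also contains the expressions
valid to all orders in $\alpha Z$.

The non-relativistic limit provides a check. There the $np_{1/2}$ and
$np_{3/2}$ orbitals share one radial function, so that
$|c_{p_{3/2}}|=2m|c_{p_{1/2}}|/3$, and $|\lambda_{\alpha\beta}|=2m$ for an
$s_{1/2}p_{1/2}$ pair. The strengths of the two fine-structure channels are
then proportional to $6|iX+Y|^2$ and $12|X+iY/2|^2$. For $Y=0$ they are in the
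statistical ratio $1:2$. Their sum, $18|X|^2+9|Y|^2$, has no interference term,
as required for the singlet and triplet states of $LS$ coupling.

\subsection{Revised list of resonant transitions}

We keep the normalization of Ref.~\cite{KSFF}. The half-life $\tilde T_{1/2}$
refers to $|m_{\beta\beta}|=1$~eV, $g_A=1.25$, $R=1.2A^{1/3}$~fm and a nuclear
matrix element equal to 6. The operators in Eq.~(\ref{XY}) differ from the
$0^+$ operator by factors of order unity or less, so the value 6 is as generous
here as it is there. The numbers below are estimates in this normalization. We
have not calculated the nuclear matrix elements.

We first reproduce the earlier values. With the electron amplitudes of
Appendix~A and $\Gamma_{\alpha\beta}=26$~eV, Eqs.~(\ref{BW}) and (\ref{V2})
give a unitary limit of $1.3\times10^{23}$~y for KL$_1$ capture in $^{156}$Dy
to a $0^+$ state. If $\lambda_{\alpha\beta}R/3$ is replaced by unity, they give
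$4.2\times10^{22}$~y and $8.4\times10^{23}$~y for KL$_1$ and KL$_2$ capture to
a spin-one state. The corresponding entries of Ref.~\cite{KSFF} are
$1\times10^{23}$, $4\times10^{22}$ and $8\times10^{23}$~y.

The spin-one entries of that list must therefore be divided by
$(\lambda_{\alpha\beta}R/3)^2$. Table~\ref{tab:list} shows the outcome for the
leading channels of all seven levels. None of them remains below the threshold
of $10^{27}$~y by which the list was selected. For the $1^+$ levels the table
is optimistic, because $M(1^+)$ contains a further factor $\alpha Z$.

\begin{table}[t]
\centering
\caption{Unitary limits of the normalized half-lives, in years, for the
spin-one levels listed in Ref.~\cite{KSFF}. Level energies $E^x$ and
$|\lambda_{\alpha\beta}|$ are in keV. The hole energies are those of
Ref.~\cite{KSFF}. For the two levels of $^{136}$Ba the assignment $1^+$ is
assumed, as it is there.}
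\label{tab:list}
\vspace{2mm}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|r|c|c|c|}
\hline\hline
Parent & $E^x$ & $J^\pi$ & Holes & $|\lambda_{\alpha\beta}|$ &
$(\lambda_{\alpha\beta}R/3)^2$ & Ref.~\cite{KSFF} & This work\\
\hline
$^{136}$Ce & 2392, 2400 & $1^+$ & KL$_1$ & 31.5 & $1.1\times10^{-7}$ &
$8\times10^{22}$ & $7\times10^{29}$\\
 & & & KL$_2$ & 1054 & $1.2\times10^{-4}$ & $2\times10^{24}$ &
$2\times10^{28}$\\
\hline
$^{156}$Dy & 1946, 1962 & $1^-$ & KL$_2$ & 1064 & $1.3\times10^{-4}$ &
$8\times10^{23}$ & $6\times10^{27}$\\
\hline
$^{156}$Dy & 1966 & $1^+$ & KL$_1$ & 41.9 & $2.1\times10^{-7}$ &
$4\times10^{22}$ & $2\times10^{29}$\\
 & & & KL$_2$ & 1064 & $1.3\times10^{-4}$ & $8\times10^{23}$ &
$6\times10^{27}$\\
\hline
$^{156}$Dy & 2027 & $1^+$ & M$_1$N$_1$ & 1.5 & $2.7\times10^{-10}$ &
$4\times10^{24}$ & $1\times10^{34}$\\
 & & & M$_1$M$_2$ & 1022 & $1.2\times10^{-4}$ & $3\times10^{25}$ &
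$2\times10^{29}$\\
\hline
$^{168}$Yb & 1359 & $1^-$ & KL$_2$ & 1070 & $1.4\times10^{-4}$ &
$4\times10^{23}$ & $3\times10^{27}$\\
\hline\hline
\end{tabular}
\end{table}

For $0^+$ levels there is a change in the opposite direction. According to
Eq.~(\ref{even}), an $s_{1/2}p_{1/2}$ pair has the same coefficient of
$c_\alpha c_\beta$ as a pair of different $s_{1/2}$ orbitals. In the electron
factor $F^{(+)}_{\alpha\beta}$ of Ref.~\cite{KSFF}, which is also used in
Ref.~\cite{Fang}, the product of the two dominant components enters with half
this weight. The mixed channels are therefore about four times faster than
tabulated. For KL$_2$ capture in $^{156}$Dy to a $0^+$ state we obtain
$2.5\times10^{24}$~y in place of $1\times10^{25}$~y. Total rates dominated by
two $s_{1/2}$ electrons are hardly affected.

\subsection{Transitions with measured $Q$-values}

Three transitions to levels with nonzero spin deserve separate comment, because
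the Penning-trap data place them at or near a resonance. Their channels are
listed in Table~\ref{tab:cases}.

\begin{table}[t]
\centering
\caption{Near-resonant channels of $^{156}$Dy and $^{190}$Pt. Energies are in
keV. The uncertainty of $\Delta$ is about 0.1~keV for dysprosium and 0.7~keV
for platinum. Hole energies and rounded widths are based on
Refs.~\cite{KSFF,Larkins,Campbell}. The last column is the unitary limit from
Eqs.~(\ref{V2}) and (\ref{W}).}
\label{tab:cases}
\vspace{2mm}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline\hline
Parent & $E^x$ & $J^\pi$ & Holes & $\Delta$ & $\Gamma_{\alpha\beta}$ (eV) &
$\tilde T^{\min}_{1/2}$ (y)\\
\hline
$^{156}$Dy & 1946.4 & $1^-$ & KL$_1$ & 0.70 & 26 & $2\times10^{29}$\\
 & & & KL$_2$ & 1.07 & 26 & $6\times10^{27}$\\
 & & & KL$_3$ & 1.8 & 26 & $8\times10^{27}$\\
\hline
$^{156}$Dy & 2003.7 & $2^+$ & M$_1$N$_3$ & 0.0 & 18 & $3\times10^{29}$\\
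\hline
$^{190}$Pt & 1326.9 & $1$ & KN$_1$ & 0.1 & 50 & $1\times10^{29}$\\
 & & & KN$_2$ & 0.2 & 50 & $7\times10^{27}$\\
 & & & KN$_3$ & 0.3 & 50 & $1\times10^{28}$\\
 & & $2$ & KN$_3$ & 0.3 & 50 & $4\times10^{27}$\\
\hline\hline
\end{tabular}
\end{table}

\begin{itemize}

\item $^{156}_{\ 66}\mathrm{Dy}\to{}^{156}_{\ 64}\mathrm{Gd}^{**}(1^-)$

With $Q=2005.95(10)$~keV \cite{EliseevDy}, the nearest channel is KL$_1$. It
is blocked so strongly that it supplies only about 5\% of the rate. The more
distant KL$_2$ and KL$_3$ channels dominate, and the three together give
$\tilde T_{1/2}\approx3\times10^{31}$~y. Without the blocking, KL$_2$ alone
would give $6\times10^{27}$~y.

\item $^{156}_{\ 66}\mathrm{Dy}\to{}^{156}_{\ 64}\mathrm{Gd}^{**}(2^+)$

The M$_1$N$_3$ channel is compatible with exact degeneracy \cite{EliseevDy}.
Even in that case $\tilde T_{1/2}\approx3\times10^{29}$~y. The factor
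$\alpha Z/2$ in $M'(2^+)$ and the screening of the outer orbitals both act to
lengthen this half-life.

\item $^{190}_{\ 78}\mathrm{Pt}\to{}^{190}_{\ 76}\mathrm{Os}^{**}(1,2)$

The value $Q=1401.57(47)$~keV \cite{Eibach} leaves 74.7(7)~keV for the holes,
which matches a K and an N vacancy. For $J=1$, the KN$_1$ rate contains the
factor $7\times10^{-7}$ and the KN$_2$ rate the factor $1.6\times10^{-4}$.
Whichever spin is realized, exact degeneracy with one of the KN channels gives
\begin{equation}
T_{1/2}\gtrsim4\times10^{29}\ \mathrm{y}\quad\mbox{for}\quad
|m_{\beta\beta}|=0.1\ \mathrm{eV}
\end{equation}
in our normalization. To reach the lower end of the range (\ref{PtOld}), the
nuclear matrix element would have to exceed 200.

\end{itemize}

\section{Experimental signatures}

In a search for the Majorana mass, a level is worth pursuing only if its spin
is zero. Under the earlier selection rule it was sufficient to establish
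$J\le1$. A $\gamma$ transition to the $0^+$ ground state, which excludes $J=0$,
now disqualifies a level regardless of how well the energies match. Such
spectroscopic information should be examined before a mass measurement is
refined.

Spin-one levels acquire a different use. Table~\ref{tab:rules} shows that
$s_{1/2}p_{1/2}$ capture to such a level is unblocked for interactions that
absorb one left-handed and one right-handed electron. In the same channel, the
rates due to light neutrino exchange and to all other LL and RR interactions
are reduced by about $10^{-4}$. The $\gamma$ cascade identifies the level, so a
spin-one resonance acts as a filter for the electron chirality. This supports
the proposal of Ref.~\cite{Vergados} to distinguish mechanisms through excited
states, and it specifies which holes are needed.

The relevant channels are KL$_2$ for the 1946~keV level of $^{156}$Gd and
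KN$_2$ for the 1327~keV level of $^{190}$Os, if the latter has spin one.
Searches for these levels \cite{Danevich,Finch} are best interpreted in terms
of LR couplings. Numerical limits will require the corresponding nuclear matrix
elements.

\section{Conclusion}

The $0\nu$ECEC potential was factorized into electron amplitudes at the origin
and nuclear numbers common to all atomic shells. The error is bounded by
Eqs.~(\ref{odd}) and (\ref{rho}) for any local central potential, without the
closure approximation or a nuclear model.

For two electrons of equal chirality, all $s_{1/2}$ and $p_{1/2}$ orbitals act
as a single subshell, and transitions to spin-one states are Pauli blocked. The
residual amplitude is proportional to $\lambda_{\alpha\beta}R/3$. For mixed
pairs it is comparable to that of $p_{3/2}$ capture, and for two $s_{1/2}$
electrons it is much smaller. Explicit operators were obtained for all final
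states with $J\le2$.

Seven of the 21 transitions of Ref.~\cite{KSFF} drop out of the list of
promising candidates, and mixed capture to $0^+$ states becomes about four
times faster. The shortest half-life expected for $^{190}$Pt rises by three
orders of magnitude. These half-lives are normalized estimates, and they do not
reveal a faster transition than those already known. They show that the
resonant search for the Majorana mass must rely on spin-zero final states,
while spin-one resonances test interactions with both electron chiralities.

\appendix

\section{Electron wave functions inside the nucleus}

Let $w=\ve-U$. The Dirac equation reads $(w-m)\varphi=\bs\cdot\mathbf p\,\chi$
and $(w+m)\chi=\bs\cdot\mathbf p\,\varphi$. We choose
\begin{equation}
\Psi=cr^{k-1}\begin{pmatrix}u\,\Omega\\
iv\,\bs\cdot\hat{\mathbf r}\,\Omega\end{pmatrix}\ \ (s=+1),\qquad
\Psi=-cr^{k-1}\begin{pmatrix}iv\,\bs\cdot\hat{\mathbf r}\,\Omega\\
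u\,\Omega\end{pmatrix}\ \ (s=-1),
\end{equation}
where $\Omega=\Omega_{j\mu}$. This gives Eq.~(\ref{xieta}). The radial
equations (\ref{radial}) follow from the identities
\begin{align}
\bs\cdot\mathbf p\,(a\,\Omega)&=-i\left(a'-\frac{k-1}{r}\,a\right)
\bs\cdot\hat{\mathbf r}\,\Omega,\nonumber\\
\bs\cdot\mathbf p\,(b\,\bs\cdot\hat{\mathbf r}\,\Omega)&=
-i\left(b'+\frac{k+1}{r}\,b\right)\Omega .
\end{align}

To prove Eq.~(\ref{shape}), we write the radial equations as $y'=Ly$, with
\begin{equation}
L=w\begin{pmatrix}0&-1\\1&0\end{pmatrix}
-\tm\begin{pmatrix}0&1\\1&0\end{pmatrix}
-\frac{2k}{r}\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
The first matrix is antisymmetric and the last term is non-positive. Hence
$z\cdot Lz\le|\tm|\,|z|^2$ for every real vector $z$, independently of $U$. A
solution of $z'=Lz+f$ that is regular at the origin therefore obeys
$|z|'\le m|z|+|f|$, so that
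\begin{equation}
|z(r)|\le e^{mr}|z(0)|+\int_0^r dr'\,e^{m(r-r')}|f(r')| .
\label{Gronwall}
\end{equation}
For $z=y_\alpha$ and $f=0$ this is the first inequality in Eq.~(\ref{shape}).
The difference $\delta y=y_\alpha-y_\beta$ vanishes at the origin and satisfies
\begin{equation}
\delta y'=L_\alpha\,\delta y+Dy_\beta,\qquad D=L_\alpha-L_\beta .
\end{equation}
The matrix $D$ is constant and its norm does not exceed $d_{\alpha\beta}$.
Equation (\ref{Gronwall}) then gives the second inequality.

The difference can be linearized with a controlled error. Define $\delta_1$ by
$\delta_1'=L_0\delta_1+Dy_0$ and $\delta_1(0)=0$. It is linear in
$\delta\ve=\ve_\alpha-\ve_\beta$ and $\delta\tm=\tm_\alpha-\tm_\beta$. The
function $\delta y-\delta_1$ satisfies the equation with matrix $L_0$ and
source $(L_\alpha-L_0)\delta y+D(y_\beta-y_0)$. Equations (\ref{shape}) and
(\ref{Gronwall}) yield
\begin{equation}
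|\delta y-\delta_1|\le\tfrac12\,d_{\alpha\beta}
(d_{\alpha0}+d_{\beta0})\,r^2e^{mr}.
\end{equation}
The correction is thus of order $mR$ relative to $d_{\alpha\beta}R$, however
close the two energies are.

For explicit expressions we take a uniformly charged sphere,
$U=-\alpha Z(3-x^2)/(2R)$ with $x=r/R$, and iterate
\begin{equation}
v=r^{-2k}\int_0^r dr'\,r'^{\,2k}(w-\tm)\,u,\qquad
u=1-\int_0^r dr'\,(w+\tm)\,v .
\end{equation}
To first order in $\alpha Z$, and neglecting $\ve R$ and $mR$, one has $u=1$
and
\begin{equation}
v=\frac{\alpha Z}{2}\Big(x-\frac{x^3}{5}\Big)\ \ (k=1),\qquad
v=\frac{\alpha Z}{2}\Big(\frac{3x}{5}-\frac{x^3}{7}\Big)\ \ (k=2).
\label{v0}
\end{equation}
The terms linear in $\ve R$ and $\tm R$ give, for $k=1$ and to the same order
in $\alpha Z$,
\begin{equation}
\delta v=\frac{\lambda_{\alpha\beta}R}{3}\,x,\qquad
\delta u=-\frac{\alpha ZR}{2}\left[\delta\ve\Big(x^2-\frac{2x^4}{15}\Big)
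+\delta\tm\,\frac{x^4}{30}\right].
\label{duv}
\end{equation}

The constants $c_\alpha$ are needed only for the numerical estimates. As in
Ref.~\cite{KSFF}, we take them from the volume average of the dominant
component $a_C(r)$ of the point-Coulomb solution \cite{BLP}:
\begin{equation}
cR^{k-1}=\frac{k+2}{\gamma+2}\,a_C(R),
\end{equation}
\begin{equation}
a_C^2(r)=\frac{2\Lambda^3\,(N+sk-sn_r)^2\,(1+s\ve/m)\,\Gamma(2\gamma+n_r+1)}
{N\,(N+sk)\,n_r!\;\Gamma^2(2\gamma+1)}\,(2\Lambda r)^{2\gamma-2}.
\end{equation}
In this formula $\gamma=\sqrt{k^2-(\alpha Z)^2}$, $n_r=n-k$,
$N=\sqrt{n^2-2n_r(k-\gamma)}$, $\Lambda=\alpha Zm/N$ and
$\ve/m=(n_r+\gamma)/N$, with $Z$ the charge of the parent nucleus. The values
used are given in Table~\ref{tab:c}. Screening lowers them, in the rare-earth
region by about 5\% for the K shell and 25\% for M$_1$ \cite{Fang}, and so
lengthens the half-lives.

\begin{table}[t]
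\centering
\caption{Electron amplitudes $c_\alpha R^{k-1}$ in keV$^{3/2}$.}
\label{tab:c}
\vspace{2mm}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c c c c c c c}
\hline\hline
$^{156}$Dy & $1s_{1/2}$ & $2s_{1/2}$ & $3s_{1/2}$ & $2p_{1/2}$ & $2p_{3/2}$ &
$4p_{3/2}$\\
 & $1.45\times10^4$ & $5.69\times10^3$ & $3.11\times10^3$ & $1.27\times10^3$ &
9.3 & 3.8\\
\hline
$^{190}$Pt & $1s_{1/2}$ & $4s_{1/2}$ & $4p_{1/2}$ & $4p_{3/2}$ & & \\
 & $2.34\times10^4$ & $3.40\times10^3$ & $1.03\times10^3$ & 7.2 & & \\
\hline\hline
\end{tabular}
\end{table}

\section{Matrix elements for capture of $j=1/2$ and $j=3/2$ electrons}

In the impulse approximation,
$\cJ(\mathbf r)=\sum_n\tau^-_n(g_V-g_A\,\bs\cdot\bs_n)\,
\delta(\mathbf r-\mathbf r_n)$. After closure the terms with $n=m$ vanish. For
$n\ne m$, the relation $\bs^T\cC=-\cC\bs$ gives
\begin{equation}
(g_V-g_A\,\bs\cdot\bs_n)^T\,\cC\,(g_V-g_A\,\bs\cdot\bs_m)
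=-g_A^2\,\cC\,(S+\bs\cdot\bT),
\end{equation}
where the transposition acts on the lepton indices. The momentum integral in
Eq.~(\ref{B}) equals $h(r;\ve)/(8\pi R)$, with
\begin{equation}
h(r;\ve)=\frac{2R}{\pi}\int_0^\infty
\frac{j_0(qr)\,q\,dq}{q+\bar E-\ve}
\end{equation}
and $\bar E$ the mean value of $E_N-E_i$.

The matrix $\cC$ is antisymmetric and $\cC\bs$ is symmetric. Under
$n\leftrightarrow m$, $S$ is even and $\bT$ is odd. Transposing the second term
of Eq.~(\ref{V}) and relabeling the nucleons therefore reproduces the operator
of the first term, and
\begin{equation}
V=-8\pi g\,\langle f|\sum_{n\ne m}\tau_n^-\tau_m^-\,h(r_{nm})\,
\xi^T_{\alpha\mu}(\mathbf r_n)\,\cC\,(S+\bs\cdot\bT)\,
\xi_{\beta\mu'}(\mathbf r_m)\,|i\rangle .
\label{Vclosure}
\end{equation}
Here $h=[h(r;\ve_\alpha)+h(r;\ve_\beta)]/2$ is symmetric in the two energies.
Only the part of the operator that is even under $n\leftrightarrow m$
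contributes to the sum.

We abbreviate $u_1=u_\alpha(r_n)$, $\bv_1=v_\alpha(r_n)\hat{\mathbf r}_n$,
$u_2=u_\beta(r_m)$ and $\bv_2=v_\beta(r_m)\hat{\mathbf r}_m$. The electron
functions in Eq.~(\ref{Vclosure}) combine into
\begin{equation}
(u_1+i\bs\cdot\bv_1)(S+\bs\cdot\bT)(u_2-i\bs\cdot\bv_2)=K_0+\bs\cdot\bK ,
\end{equation}
where
\begin{align}
K_0={}&S\,(u_1u_2+\bv_1\cdot\bv_2)-i\,\bT\cdot(\bv_1\times\bv_2)
+i\,\bT\cdot(u_2\bv_1-u_1\bv_2),
\label{K0}\\
\bK={}&\bT\,(u_1u_2-\bv_1\cdot\bv_2)+iS\,\bv_1\times\bv_2
+\bv_1(\bT\cdot\bv_2)+\bv_2(\bT\cdot\bv_1)\nonumber\\
&+iS\,(u_2\bv_1-u_1\bv_2)+\bT\times(u_2\bv_1+u_1\bv_2).
\label{K}
\end{align}
The terms linear in $\bv$ change the nuclear parity, and the others conserve
it.

\subsection{Two $j=1/2$ electrons: $0^+\to0^\pm,1^\pm$ transitions}

In this case $\Omega_{j\mu}=\chi_\mu/\sqrt{4\pi}$, where $\chi_\mu$ is a Pauli
spinor. The amplitude is $-gc_\alpha c_\beta$ times the nuclear matrix element
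of $\chi_\mu^T\cC(K_0+\bs\cdot\bK)\chi_{\mu'}$. The sum over $\mu,\mu'$ is a
trace and gives a factor 2. The sum over $M$ gives $2J+1$. Thus
$W=2|\langle K_0\rangle|^2$ for $J=0$ and $W=6|\langle K_z\rangle|^2$ for
$J=1$.

For $J=0$ we set $y_\alpha=y_\beta=y_0$ and obtain
\begin{align}
M(0^+)&=\big\langle S\,(u_1u_2+\bv_1\cdot\bv_2)
-i\,\bT\cdot(\bv_1\times\bv_2)\big\rangle,\nonumber\\
M(0^-)&=\big\langle i\,\bT\cdot(u_2\bv_1-u_1\bv_2)\big\rangle .
\end{align}

For $J=1$, every term of Eq.~(\ref{K}) is odd under $n\leftrightarrow m$ when
$y_\alpha=y_\beta$. Hence $\langle K_z[y,y]\rangle=0$ for any $y$, and
\begin{equation}
\langle K_z[y_\alpha,y_\beta]\rangle=\langle K_z[\delta y,y_\beta]\rangle
\equiv\frac{\lambda_{\alpha\beta}R}{3}\,M(1^\pi).
\label{M1}
\end{equation}
This identity holds to all orders in $\alpha Z$. At zeroth order,
Eq.~(\ref{duv}) gives $u_1=0$, $\bv_1=\lambda_{\alpha\beta}R\,\bx_n/3$, $u_2=1$
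and $\bv_2=0$ in $\bK[\delta y,y_\beta]$. Therefore
$M(1^-)=\langle(iS\,\bx_n+\bT\times\bx_n)_z\rangle$, whose even part is
$iX+Y$.

The parity-conserving terms start at first order in $\alpha Z$. Equations
(\ref{v0}) and (\ref{duv}) give
\begin{equation}
\bK=\bT\,\delta u(x_n)+\frac{\alpha Z\lambda_{\alpha\beta}R}{6}
\Big(1-\frac{x_m^2}{5}\Big)\mathbf Q,
\end{equation}
with
\begin{equation}
\mathbf Q=iS\,\bx_n\times\bx_m-\bT\,(\bx_n\cdot\bx_m)
+\bx_n(\bT\cdot\bx_m)+\bx_m(\bT\cdot\bx_n).
\end{equation}
Both $\bT$ and $\mathbf Q$ are odd under $n\leftrightarrow m$, so their
coefficients must be antisymmetrized. With $\Sigma=x_n^2+x_m^2$, the result is
\begin{equation}
M(1^+)=\frac{3\alpha Z}{4}\left\langle(x_n^2-x_m^2)\left\{\frac{Q_z}{15}
-T_z\left[\frac{\delta\ve}{\lambda_{\alpha\beta}}
\Big(1-\frac{2\Sigma}{15}\Big)
+\frac{\delta\tm}{\lambda_{\alpha\beta}}\,\frac{\Sigma}{30}\right]\right\}
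\right\rangle .
\end{equation}
The ratios $\delta\ve/\lambda_{\alpha\beta}$ and
$\delta\tm/\lambda_{\alpha\beta}$ are at most of order unity.

\subsection{One $j=3/2$ electron: $0^+\to1^\pm,2^\pm$ transitions}

Let $\beta$ be the $j=3/2$ orbital. We write
$r\,\Omega_{3/2,\mu}=\sqrt{3/4\pi}\,R\,x_i\zeta_{i\mu}$, where the
vector-spinors satisfy
\begin{equation}
\sigma_i\zeta_{i\mu}=0,\qquad
\sum_\mu\zeta_{i\mu}\zeta^\dagger_{j\mu}
=\delta_{ij}-\tfrac13\sigma_i\sigma_j .
\label{zeta}
\end{equation}
Multiplying the first relation by $\sigma_k$ gives
$\epsilon_{jik}\sigma_j\zeta_i=-i\zeta_k$. Consequently,
\begin{equation}
(K_0+\bs\cdot\bK)\,(\bx_m\cdot\bm\zeta)=\mathbf O\cdot\bm\zeta
+\sigma_jO_{ji}\zeta_i ,
\end{equation}
where
\begin{equation}
\mathbf O=K_0\,\bx_m-\frac i2\,\bK\times\bx_m,\qquad
O_{ji}=\{\bK\otimes\bx_m\}_{ji},
\end{equation}
and the braces denote the symmetric traceless part. The amplitude is
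$-\sqrt3\,gR\,c_\alpha c_\beta$ times the matrix element of
$\chi_\mu^T\cC\,(\mathbf O\cdot\bm\zeta_{\mu'}+\sigma_jO_{ji}\zeta_{i\mu'})$.

By Eq.~(\ref{zeta}), the spin sums are $\frac43\sum_i|O_i|^2$ and
$2\sum_{ij}|O_{ji}|^2$. Including the factor $3R^2$ and the sum over $M$, we
obtain the last two lines of Eq.~(\ref{W}), with
\begin{equation}
M'(1^\pi)=\langle O_z\rangle,\qquad
M'(2^\pi)=\sqrt{3/2}\,\langle O_{zz}\rangle .
\end{equation}

At zeroth order in $\alpha Z$, $K_0=S$ and $\bK=\bT$. This gives
$M'(1^-)=X+iY/2$ and
\begin{equation}
M'(2^-)=-\sqrt{3/8}\,\big\langle\{\bT\otimes(\bx_n-\bx_m)\}_{zz}\big\rangle .
\end{equation}
The positive-parity matrix elements follow from the terms of Eqs.~(\ref{K0})
and (\ref{K}) that are linear in $\bv$. In particular,
\begin{equation}
M'(2^+)=\sqrt{3/2}\,\Big\langle\big\{\big[iS\,(\bv_1-\bv_2)
+\bT\times(\bv_1+\bv_2)\big]\otimes\bx_m\big\}_{zz}\Big\rangle ,
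\end{equation}
with $\bv_1$ and $\bv_2$ taken from Eq.~(\ref{v0}) for $k=1$ and $k=2$,
respectively.

Nucleon recoil currents can compete with the operators that are of first order
in $\alpha Z$, as in double-beta decay to $2^+$ states \cite{Tomoda}. They
should be included when those matrix elements are calculated. They do not
affect the bounds of Sect.~2, which hold for the full nuclear current.

\end{document}
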